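\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm_main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Uone}{\mathrm{U}(1)}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\sslash}{/\mkern-6mu/}
\newcommand{\e}{\operatorname{e}}
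\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Bil}{\operatorname{Bil}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Quad}{\operatorname{Quad}}
\newcommand{\Ph}{\operatorname{Ph}}

\begin{document}

\title[$G$-Crossed Extensions for Arbitrary Actions]{Braided $G$-Crossed Extensions of Pointed Modular Categories for Arbitrary Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act by braided autoequivalences on a pointed modular category $\Vect_\Gamma^Q$. We construct all braided $G$-crossed extensions $\bigoplus_{g\in G}\Vect_{\Gamma/(1-g)\Gamma}$, with formulae for the tensor product, associator, $G$-braiding and twist, and we express the obstruction to their existence by Gauss sums. There is no restriction on $G$, on the discriminant form $(\Gamma,Q)$ or on the action. The case of $G=\Z_2$ with one particular lift of $-\id$ is due to Galindo, Lentner and M\"oller.

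For every action of $\Z_2$ we evaluate the data in closed form and find the modular data of the equivariantisation. If $|\Gamma|$ is odd, the full orthogonal group admits an extension. By contrast, for $\Gamma=\Z_2^{2n}$ with a $\{\pm1\}$-valued form and $n$ large, the orthogonal group does not even lift to an action on $\Vect_\Gamma^Q$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a finite group $G$ acts on a chiral conformal field theory or on a topological phase, the twisted sectors are described by a braided $G$-crossed tensor category $\cC=\bigoplus_{g\in G}\cC_g$ \cite{Tur00}. Its neutral component is a modular category $\cB$, and its equivariantisation $\cC\sslash G$ describes the orbifold.

Etingof, Nikshych and Ostrik \cite{ENO10} showed that an action of $G$ on $\cB$ comes from such an extension precisely if a class $\OO_4\in H^4(G,\C^\times)$ vanishes, and that $\cC$ is then unique up to $H^3(G,\C^\times)$. Their theorem does not supply the structure constants of $\cC$, and $\OO_4$ is defined in terms of these unknown constants. Finding them is a problem even when $\cB=\Vect_\Gamma^Q$ is the pointed category of a discriminant form $(\Gamma,Q)$. It is stated as open in the introduction of \cite{GLM24a}.

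\medskip

Several cases are understood. For $|\Gamma|$ odd and $G=\Z_2$ acting by $-\id$, one obtains the Tambara-Yamagami categories \cite{TY98,Gal22}. Galindo, Lentner and M\"oller \cite{GLM24b} removed the condition on $|\Gamma|$, for one particular categorical lift of $-\id$. In \cite{GLM24a} they sketch an approach to other lattice involutions by condensation. A continuous analogue of the Tambara-Yamagami case is studied in \cite{Mar26}. If $G$ fixes $\Gamma$ pointwise, then $\cC$ is pointed and both $\cC$ and $\OO_4$ are known \cite{Nai10,CBVF15,GR25}. Gannon and Riesen \cite{GR25} also treat families of fixed-point-free actions and some hybrid cases.

For more general actions, parts of the structure are available. Bischoff and Jones \cite{BJ19} recover the fusion rules from the action, and \cite{BEKT23} studies characters and their modular transformations for cyclic lattice orbifolds. The class $\OO_4$ vanishes for permutation actions \cite{GJ19} and for strict actions on elementary abelian groups of odd order \cite{EG18}.

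\medskip

We solve the problem for all groups, all discriminant forms and all actions.

\begin{mainthm}
Let a finite group $G$ act on $\Vect_\Gamma^Q$ by braided autoequivalences. The normalised Gauss sums $\pi(g,h,k,l)$ in \eqref{eq_pi} form a $4$-cocycle representing $\OO_4$. For each normalised $3$-cochain $\lambda$ with $\mathrm{d}\lambda=\pi^{-1}$, the formulae of Section~\ref{sec_data} define a $G$-crossed ribbon fusion category
\[
\Vect_\Gamma^Q[G,\lambda]=\bigoplus_{g\in G}\Vect_{\Gamma/(1-g)\Gamma}
\]
with positive quantum dimensions that extends $\Vect_\Gamma^Q$ with its action. Every braided $G$-crossed extension is of this form.
\end{mainthm}

For $G=\Z_2$ the equation for $\lambda$ reads $\lambda^2=Q(\delta)^{-1}$ for an explicit element $\delta$. This gives closed formulae for every involution and every categorical lift (Corollary~\ref{cor_Z2}), including the modular data of $\cC\sslash\Z_2$ (Proposition~\ref{prop_modular}). For $|\Gamma|$ odd, the formula for $\pi$ extends the vanishing theorem of \cite{EG18} to groups $\Gamma$ of any exponent (Corollary~\ref{cor_odd}).

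The theorem starts from a categorical action, and one may ask whether every group of isometries lifts to one. The obstruction $\OO_3\in H^3(G,\Gamma)$ is discussed for pointed categories in \cite[Section~5.3]{BCH19}, and its analogue for time reversal always vanishes \cite{Ori25}. We show that $\OO_3$ can be nonzero (Theorem~\ref{thm_O3}), so the hypothesis is needed. We know of no earlier example for a pointed modular category.

\medskip

The construction runs as follows. The sector $\cC_g$ consists of graded modules over a twisted group algebra $A_g$. Cutting down $A_g\otimes A_h$ by a minimal projection of degree zero yields a copy of $A_{gh}$, and this defines the tensor product. Between two such projections there is at most one intertwiner of each degree, up to a scalar. This determines the associator and braiding, and it reduces the pentagon identity to one scalar equation.

Several ingredients have precedents. Invertible module categories over pointed braided categories are described in \cite{DN13}, and similar algebras govern twisted modules of lattice vertex algebras \cite{Lep85,BK04}. The auxiliary category in Section~\ref{sec_algebras} is a relative centre as in \cite{GNN09}. Our intertwiners are modelled on those between Schr\"odinger models of a Heisenberg group, and $\pi$ on the Maslov index \cite{LV80}. The use of a symmetric square root of the bilinear form comes from \cite{GLM24b}.

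\subsection*{Outline}
Sections~\ref{sec_prel} and~\ref{sec_crossed} collect what we need on twisted group algebras and crossed categories. Section~\ref{sec_main} contains the construction, the main theorem and its special cases. Section~\ref{sec_O3} exhibits groups of isometries that do not lift. The main theorem is proved in Section~\ref{sec_proof}.

\subsection*{Notation}
The ground field is $\C$, and $\Z_n=\Z/n\Z$ and $\e(x)=e^{2\pi ix}$. The letters $g,h,k,l$ denote elements of the finite group $G$. Actions on braided categories are always by braided autoequivalences. The degree of a homogeneous vector $v$ is $|v|$, and $M^{(d)}$ is the component of degree $d$ of a graded space $M$.

\section{Discriminant Forms and Twisted Group Algebras}\label{sec_prel}

A \emph{discriminant form} is a finite abelian group $\Gamma$ with a quadratic form $Q\colon\Gamma\to\C^\times$ whose bicharacter $B(a,b)=Q(a+b)Q(a)^{-1}Q(b)^{-1}$ is nondegenerate. It determines a pointed modular category $\Vect_\Gamma^Q$ \cite{JS93}. For an isometry $g$, the subgroups
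\[
\Gamma^g\coloneqq\ker(1-g)\quad\text{and}\quad I_g\coloneqq(1-g)\Gamma
\]
are orthogonal complements of each other.

Twisted group algebras of an abelian group $K$ are formed with $\Uone$-valued cocycles. A \emph{monomial} is a standard basis vector times an element of $\Uone$. The involution $*$ inverts monomials, and the trace $\tr$ is the coefficient of $1$. Commutators of monomials define an alternating bicharacter on $K$. Suppose that $K$ is finite. Then the algebra is a $C^*$-algebra, and all maximal isotropic subgroups have index $[K:K_0]^{1/2}$, where $K_0$ is the radical.

\begin{defi}
A \emph{polarisation} is a finite group $P$ of monomials whose average $p=|P|^{-1}\sum_{m\in P}m$ is a minimal projection. We write $\bar P$ for its image in $K$, and we always denote the average by the corresponding lower-case letter.
\end{defi}

The average of a finite group $P$ of monomials is nonzero precisely if $P\to K$ is injective. In that case $pmp=mp$ for monomials $m$ commuting with $P$, and $pmp=0$ for all others. So the polarisations are exactly the isomorphic lifts of maximal isotropic subgroups. Such lifts exist because $\Uone$ is divisible.

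\section{Braided \texorpdfstring{$G$}{G}-Crossed Tensor Categories}\label{sec_crossed}

We follow the conventions of \cite[Section~3]{GLM24b}. An action of $G$ consists of functors $g_*$ with coherent tensor structures $\tau^g_{X,Y}\colon g_*(X\otimes Y)\to g_*X\otimes g_*Y$ and associative monoidal isomorphisms $T_2^{g,h}\colon(gh)_*\to g_*h_*$. A \emph{braided $G$-crossed fusion category} is a faithfully $G$-graded fusion category with an action such that $g_*\cC_h\subset\cC_{ghg^{-1}}$ and with $G$-invariant natural isomorphisms $c_{X,Y}\colon X\otimes Y\to g_*Y\otimes X$ for $X\in\cC_g$. With associators suppressed, these satisfy for $X\in\cC_g$ and $Y\in\cC_h$
\begin{equation}\label{eq_hex}
\begin{aligned}
(\tau^g_{Y,Z}\otimes\id)\,c_{X,Y\otimes Z}&=(\id\otimes c_{X,Z})(c_{X,Y}\otimes\id),\\
(T_2^{g,h}(Z)\otimes\id)\,c_{X\otimes Y,Z}&=(c_{X,h_*Z}\otimes\id)(\id\otimes c_{Y,Z}).
\end{aligned}
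\end{equation}

\subsection{Classification of Extensions}\label{sec_ENO}

Let $\cB$ be a nondegenerate braided fusion category. Its module categories are bimodule categories via the braiding. By a \emph{system} we mean invertible $\cB$-module categories $\cC_g$, with $\cC_1=\cB$, and module equivalences $\cC_g\boxtimes_\cB\cC_h\to\cC_{gh}$ that are associative up to isomorphism. A system determines an action on $\cB$. This action is characterised by isomorphisms $X\otimes W\to g_*W\otimes X$ for $W\in\cB$ that are right $\cB$-linear in $X\in\cC_g$ and obey \eqref{eq_hex}.

\begin{thm}[{\cite[Theorems~5.2, 7.12 and Section~8]{ENO10}}]\label{thm_ENO}
Systems correspond bijectively to actions on $\cB$, up to equivalence. For any choice of associativity isomorphisms of a system, the two sides of the pentagon differ by a scalar $4$-cocycle on $G$, whose class is called $\OO_4$. The action has a braided $G$-crossed extension if and only if $\OO_4$ is trivial. In that case all extensions arise from one of them by multiplying the associator by $3$-cocycles on $G$, keeping $g_*$ and $c$ and adjusting $\tau$ and $T_2$.
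\end{thm}

See also \cite[Proposition~2.2]{EG18} for the last statement. In a system, and in any faithfully graded fusion category with $\cC_1=\cB$ \cite[Theorem~6.1]{ENO10}, the invertibility of $\cC_h$ gives an equivalence
\begin{equation}\label{eq_fun}
\cC_g\simeq\Fun_\cB(\cB,\cC_g)\simeq\Fun_\cB(\cC_h,\cC_{gh}),\qquad X\mapsto X\otimes-,
\end{equation}
where $\Fun_\cB$ denotes right module functors.

\subsection{Recognising a \texorpdfstring{$G$}{G}-Braiding}

The next lemma isolates an argument from the proof of \cite[Theorem~7.12]{ENO10}. It shows that only two special hexagons need to be checked.

\begin{lem}\label{lem_recog}
Let $\cC$ be a faithfully $G$-graded fusion category with $\cC_1=\cB$. Suppose given linear functors $g_*\colon\cC_h\to\cC_{ghg^{-1}}$ with $1_*=\id$ and $g_*\unit=\unit$, and natural isomorphisms $c_{X,Y}\colon X\otimes Y\to g_*Y\otimes X$ for $X\in\cC_g$ with $c_{X,\unit}=\id$. Assume that for all $W\in\cB$
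\begin{equation}\label{eq_recog}
c_{X\otimes W,Y}=(c_{X,Y}\otimes\id)(\id\otimes c_{W,Y}),\quad
c_{W,X\otimes Y}=(\id\otimes c_{W,Y})(c_{W,X}\otimes\id).
\end{equation}
Then \eqref{eq_hex} has unique solutions $\tau$ and $T_2$, and they make $\cC$ braided $G$-crossed.
\end{lem}

\begin{proof}
Call a family $f_X\colon M\otimes X\to M'\otimes X$, natural in $X\in\cC_g$, \emph{linear} if $f_{X\otimes W}=f_X\otimes\id_W$ for $W\in\cB$. By \eqref{eq_fun}, a linear family equals $f\otimes\id_X$ for a unique $f$. By \eqref{eq_recog}, the family $(\id\otimes c_{X,Z})(c_{X,Y}\otimes\id)c_{X,Y\otimes Z}^{-1}$ is linear in $X$. This defines $\tau$.

Likewise, $(c_{X,h_*Z}\otimes\id)(\id\otimes c_{Y,Z})c_{X\otimes Y,Z}^{-1}$ is linear in $Y$, so it equals $f_X\otimes\id_Y$. Naturality of $c_{-,Z}$ with respect to $c_{W,Y}$ and \eqref{eq_recog} give
\[
c_{W\otimes Y,Z}=(\id\otimes c_{W,Y}^{-1})(c_{Y,Z}\otimes\id)\,c_{W,Y\otimes Z}=(c_{W,h_*Z}\otimes\id)(\id\otimes c_{Y,Z}).
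\]
Hence the pairs $(X\otimes W,Y)$ and $(X,W\otimes Y)$ yield the same morphism. So $f_X$ is linear in $X$, which defines $T_2$.

The other axioms may be tested after tensoring with a nonzero object. Expand each of $c_{X,Y\otimes Z\otimes V}$, $c_{X\otimes Y\otimes Z,V}$ and $c_{X\otimes Y,Z\otimes V}$ by \eqref{eq_hex} in the two possible orders. This gives the coherence of $\tau$, the associativity of $T_2$ and the monoidality of $T_2$, respectively. Finally, apply the naturality of $c_{X,-}$ to $c_{Y,Z}$ and that of $c_{-,Z}$ to $c_{X,Y}$. Comparing the two resulting Yang-Baxter equations gives
\[
\tau^g\circ g_*(c_{Y,Z})\circ(\tau^g)^{-1}=\bigl(T_2^{g,h}(T_2^{ghg^{-1},g})^{-1}\otimes\id\bigr)\circ c_{g_*Y,g_*Z},
\]
which is the $G$-invariance of $c$.
\end{proof}

\subsection{\texorpdfstring{$G$}{G}-Ribbon Structure}\label{sec_ribbon}

A fusion category of integer Frobenius-Perron dimension has a unique spherical structure with positive dimensions \cite[Propositions~8.23, 8.24]{ENO05}. By uniqueness it is preserved by every group action. In a braided $G$-crossed fusion category, an invariant spherical structure gives a $G$-ribbon twist $\theta_X\colon X\to g_*X$ for $X\in\cC_g$, namely the partial trace of $c_{X,X}$; see \cite[Lemma~2.3]{Kir04} and \cite[Section~3.4]{GLM24b}.

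\section{\texorpdfstring{$G$}{G}-Crossed Extensions for Arbitrary Actions}\label{sec_main}

Fix an action of $G$ on $\Vect_\Gamma^Q$. It induces an action on $\Gamma$ by isometries, which need not be faithful.

\subsection{Presentations}

We first replace the category by a model in which the associator and the action need no cocycles.

\begin{defi}
A \emph{presentation} consists of
\begin{enumerate}
\item a finitely generated $G$-module $\Lambda$ with an equivariant surjection $\Lambda\to\Gamma$, $x\mapsto\bar x$, whose kernel we call $L$,
\item a $G$-invariant symmetric bicharacter $\sigma$ on $\Lambda$ with $\sigma(x,x)=Q(\bar x)$,
\item a twisted group algebra $R$ of $L$ with $rs=\sigma(|r|,|s|)sr$, and an action $r\mapsto{}^gr$ of $G$ on $R$ by $*$-automorphisms with $|{}^gr|=g|r|$.
\end{enumerate}
\end{defi}

We regard $Q$ and $B$ as functions on $\Lambda$. Then $\sigma^2=B$, so that $\sigma(x,y)=\pm1$ for $y\in L$. We use this, and the symmetry and invariance of $\sigma$, without comment.

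Let $\cB$ be the category of finitely generated $\Lambda$-graded $R$-modules, viewed as bimodules by $vr=\sigma(|v|,|r|)rv$. It has the tensor product $\otimes=\otimes_R$, the usual associator and the braiding $v\otimes w\mapsto\sigma(|v|,|w|)w\otimes v$. Its simple objects are the free modules $\C_a=Rv_a$ with $|v_a|=a$, and the class of $\C_a$ depends only on $\bar a$. The group $G$ acts by transport of structure: ${}^gV$ has elements ${}^gv$ of degree $g|v|$, with ${}^gr\,{}^gv={}^g(rv)$. We identify ${}^g(V\otimes W)={}^gV\otimes{}^gW$ and ${}^{gh}V={}^g({}^hV)$.

\begin{prop}\label{prop_pres}
For every action on $\Vect_\Gamma^Q$ there are a presentation and a $G$-equivariant braided equivalence $\Vect_\Gamma^Q\simeq\cB$.
\end{prop}

\begin{proof}
Let $\Lambda$ be free abelian on $G\times\Gamma$, with $G$ acting on the first factor, and map $(g,a)$ to $ga$. Fix a square root function on $\C^\times$. For basis vectors $x\neq y$ set $\sigma(x,x)=Q(\bar x)$ and $\sigma(x,y)=\sqrt{B(\bar x,\bar y)}$. This gives (1) and (2).

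Pull back the associator, the braiding and the scalars $\tau$ and $T_2$ along $\Lambda\to\Gamma$. We obtain a pointed braided category on $\Lambda$ with a $G$-action and an equivariant braided functor $E$ to $\Vect_\Gamma^Q$. A pointed braided category is determined by its quadratic form \cite{JS93}, so we may take it to have trivial associator and braiding $\sigma$. Symmetric $\C^\times$-valued $2$-cocycles are coboundaries. Hence the categorical actions inducing the given action on $\Lambda$ form a torsor over $H^2(G,\Hom(\Lambda,\C^\times))$. This group vanishes by Shapiro's lemma, so we may take the action to be transport of structure.

The right adjoint $V\mapsto\bigoplus_{x\in\Lambda}\Hom(E(x),V)$ is then an equivariant lax braided functor to $\Lambda$-graded vector spaces. It sends $\unit$ to a braided commutative algebra $R$ with a $G$-action. It sends the simple object $a\in\Gamma$ to a space with one-dimensional components, supported on the preimage of $a$. The products of such components are nonzero. Thus it induces an equivariant braided equivalence onto the finitely generated graded $R$-modules.

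It remains to single out the monomials. Modulo $\Uone$, the nonzero homogeneous elements of $R$ form an abelian extension of $L$ by $\R_{>0}$. Since $\R_{>0}$ is uniquely divisible, there is a retraction onto it, which we make $G$-invariant by averaging. Its kernel is the group of monomials.
\end{proof}

From now on we fix a presentation and work in $\cB$.

\subsection{Twisted Sectors}\label{sec_algebras}

For $g\in G$ let $U_g$ be the $\Lambda$-graded algebra generated by $R$ and elements $u_x$ of degree $x-gx$, for $x\in\Lambda$, subject to $u_0=1$ and
\begin{equation}\label{eq_U}
u_xu_y=\sigma(x,gy-y)u_{x+y},\quad u_xr=\sigma(x-gx,|r|)ru_x,\quad u_{|r|}=({}^gr)^{-1}r
\end{equation}
for monomials $r\in R$. The rule ${}^gu_x=u_{gx}$ extends the action on $R$ to isomorphisms $U_h\to U_{ghg^{-1}}$. Tensor products of algebras in $\cB$ are multiplied, and act on tensor products of modules, by the rule
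\begin{equation}\label{eq_sign}
(a\otimes b)(v\otimes w)=\sigma(|b|,|v|)^{-1}av\otimes bw.
\end{equation}

\begin{lem}\label{lem_U}
\begin{enumerate}
\item $U_g$ is a twisted group algebra containing $R$. The subalgebra $U_g^{(0)}$ is central and fixed pointwise by $g$. It is a twisted group algebra of $\Gamma^g$, where $r^{-1}u_x$ with $|r|=x-gx$ lies over $\bar x$.
\item Let $g=g_1\cdots g_n$. The elements $\bu_x=u_{g_2\cdots g_nx}\otimes\dots\otimes u_{g_nx}\otimes u_x$ define a homomorphism $U_g\to U_{g_1}\otimes\dots\otimes U_{g_n}$. For all homogeneous $a$ in the target,
\begin{equation}\label{eq_M}
\bu_x\,a=\sigma(x+gx,|a|)^{-1}a\,\bu_x.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first two relations in \eqref{eq_U} define a twisted group algebra of $L\times\Lambda$. There \eqref{eq_M} with $n=1$ holds for $a=r$. It holds for $a=u_y$ because $\sigma(x+gx,y-gy)=\sigma(gx,y)\sigma(x,gy)^{-1}$. So it holds for all $a$, and elements of degree zero are central. Among them are the elements $z_r=r^{-1}\,{}^gr\,u_{|r|}$, which depend only on $|r|$. They form a group, since
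\[
{}^g(rs)\,u_{|r|+|s|}=\sigma(|s|,|r|-g|r|)\,{}^gr\,s\,u_{|r|}z_s={}^gr\,u_{|r|}\,s\,z_s=rs\,z_rz_s.
\]
Setting $z_r=1$ therefore gives a twisted group algebra of $(L\times\Lambda)/\{(gy-y,y)\mid y\in L\}$. The subgroup of degree zero is $\Gamma^g$. Relations \eqref{eq_U} imply ${}^gr\,u_{|r|+y}=u_yr$. For $|r|=x-gx$ and $y=gx$ this gives ${}^g(r^{-1}u_x)=u_xr^{-1}=r^{-1}u_x$.

(2) By induction it suffices to treat a product $A\otimes A'$ of algebras that receive maps from $U_g$ and $U_h$ satisfying \eqref{eq_M}. Put $\bu_x=u_{hx}\otimes u_x$. Then
\begin{align*}
\bu_x\bu_y&=\sigma(x-hx,ghy-hy)\,\sigma(hx,ghy-hy)\,\sigma(x,hy-y)\,\bu_{x+y},\\
\bu_x(a\otimes1)&=\sigma(x-hx,|a|)^{-1}\sigma(hx+ghx,|a|)^{-1}(a\otimes1)\bu_x,\\
\bu_x(1\otimes b)&=\sigma(x+hx,|b|)^{-1}\sigma(hx-ghx,|b|)\,(1\otimes b)\bu_x,
\end{align*}
and $\bu_{|r|}=({}^{gh}r)^{-1}\,{}^hr\otimes({}^hr)^{-1}r=({}^{gh}r)^{-1}r$. These are \eqref{eq_U} and \eqref{eq_M} for $gh$.
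\end{proof}

Let $\cZ_g$ be the category of finitely generated graded $U_g$-modules. By the lemma, $\otimes$ maps $\cZ_g\times\cZ_h$ to $\cZ_{gh}$. We embed $\cB$ in $\cZ_1$ by letting $u_x$ act as $1$. For $X\in\cZ_g$ and $Y\in\cZ_h$ define
\begin{equation}\label{eq_gamma}
\gamma_{X,Y}\colon X\otimes Y\to{}^gY\otimes X,\qquad v\otimes w\mapsto\sigma(|v|,|w|)\,{}^gw\otimes u_{|w|}v.
\end{equation}

\begin{lem}\label{lem_gamma}
The map $\gamma_{X,Y}$ is a natural isomorphism in $\cZ_{gh}$, and it satisfies \eqref{eq_hex} with $\tau=\id$ and $T_2=\id$. For homogeneous $a\in U_g$ and $b\in U_h$,
\begin{equation}\label{eq_conj}
\gamma\circ(a\otimes b)=\sigma(|a|,|b|)\,({}^gb\otimes u_{|b|}a)\circ\gamma.
\end{equation}
\end{lem}

\begin{proof}
Put $y=|w|$ and $s=|b|$. We have $u_{y+s}a=\sigma(s,y-gy)\sigma(y+gy,|a|)^{-1}u_sau_y$. So both sides of \eqref{eq_conj}, taken first on $X\otimes_\C Y$, send $v\otimes w$ to
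\[
\sigma(|v|+s,y)\,\sigma(|a|,s)\,\sigma(|a|+s,gy)^{-1}\;{}^g(bw)\otimes u_sau_yv.
\]
For $a\otimes b=r\otimes1$ and for $1\otimes r$ the right-hand side of \eqref{eq_conj} is $r\gamma$. Thus $\gamma$ descends to $\otimes_R$ and is $R$-linear. It is bijective since the $u_x$ are invertible. For $a\otimes b=u_{hx}\otimes u_x$ the right-hand side is $(u_{gx}\otimes u_x)\gamma$, so $\gamma$ is $U_{gh}$-linear. The first hexagon is the first relation in \eqref{eq_U}. The second is the definition of $\bu_x$ combined with \eqref{eq_sign}.
\end{proof}

For $d\in\Lambda$ let $\Sigma_d=Rt^d\in\cZ_1$ be free on a generator of degree $d$, with $u_x$ acting as $B(x,d)^{-1}$. For $v\in X\in\cZ_g$ we then have
\begin{equation}\label{eq_shift}
u_x(t^d\otimes v)=\sigma(x+gx,d)^{-1}\,t^d\otimes u_xv.
\end{equation}
We make the following identifications, the second of which is given by $\gamma_{\Sigma_d,X}$:
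\begin{equation}\label{eq_move}
t^d\otimes t^{d'}=t^{d+d'},\qquad v\otimes t^d=\sigma(d,|v|)\,t^d\otimes v.
\end{equation}

The group $\Lambda$ acts on the characters of $U_g^{(0)}$ by $(d\cdot\chi)(z)=B(x,d)\chi(z)$ for $z$ over $\bar x\in\Gamma^g$. As $B$ is nondegenerate, this action is transitive with stabiliser $\{d\mid\bar d\in I_g\}$. By \eqref{eq_shift}, if $U_g^{(0)}$ acts on $X$ through $d\cdot\chi$, then it acts on $\Sigma_d\otimes X$ through $\chi$.

Choose one character $\chi_g$ for each $g$, with $\chi_1(u_x)=1$, and put
\[
A_g\coloneqq U_g/(\ker\chi_g).
\]
This is a twisted group algebra of $L+(1-g)\Lambda$, and $A_1=R$. Let $\cC_g\subset\cZ_g$ be the category of finitely generated graded $A_g$-modules. It is semisimple. Its simple objects are the free modules $\X_g^a=A_gv_a$ with $|v_a|=a$, and their classes are indexed by $\Gamma/I_g$. Moreover $\cC_1=\cB$.

\subsection{Fourier Elements}

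For $\bg=(g_1,\dots,g_n)$ put $A_\bg=A_{g_1}\otimes\dots\otimes A_{g_n}$. Its part of degree zero is a twisted group algebra of the finite group
\[
K_\bg=\{(a_1,\dots,a_n)\in I_{g_1}\times\dots\times I_{g_n}\mid a_1+\dots+a_n=0\}.
\]
The construction rests on the following lemma.

\begin{lem}\label{lem_key}
Let $A=A_\bg$ and $g=g_1\cdots g_n$, and let $p,p'$ be minimal projections in $A^{(0)}$.
\begin{enumerate}
\item $A$ has no graded ideals except $0$ and $A$.
\item There is a character $\chi_p$ of $U_g^{(0)}$ with $zp=pz=\chi_p(z)p$ for all $z\in U_g^{(0)}$.
\item The space $p'A^{(d)}p$ is one-dimensional if $\chi_p=d\cdot\chi_{p'}$, and zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A nonscalar monomial of degree zero can be written as $m=1\otimes\dots\otimes1\otimes m_i\otimes\dots\otimes m_n$ with $|m_i|\notin L$. By \eqref{eq_sign} and \eqref{eq_M}, the element $u_x$ placed in position $i$ satisfies
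\begin{equation}\label{eq_comm}
u_xm=B(x,|m_i|)^{-1}mu_x.
\end{equation}
So $m$ is not central. Hence averaging $a\in A^{(0)}$ over the finite group of conjugations by monomials gives $\tr(a)1$. A nonzero graded ideal contains an element of degree zero with nonzero trace, so it contains $1$.

(2) For $z\in U_g^{(0)}$ over $\bar x$, equation \eqref{eq_M} gives $za=B(x,|a|)^{-1}az$. In particular $z$ is central in $A^{(0)}$.

(3) The same equation shows that $p'A^{(d)}p\neq0$ forces $\chi_p=d\cdot\chi_{p'}$. This confines $d$ to one coset of $L+(1-g)\Lambda$. By (1) we have $p'Ap\neq0$. Multiplication by the units $r\bu_x$, which commute with $p$, shows that every $d$ in the coset occurs. For a monomial $m$ of degree $d$ we have $p'A^{(d)}p=p'A^{(0)}(mpm^{-1})m$. This has dimension at most one, as $p'$ and $mpm^{-1}$ are minimal projections.
\end{proof}

\begin{lem}\label{lem_fourier}
Let $P,P'$ be polarisations of $A_\bg^{(0)}$ with $\chi_p=d\cdot\chi_{p'}$, and let $\nu=[\bar P:\bar P\cap\bar P']$. There is a monomial $\mu$ of degree $d$ such that $\mu P\mu^{-1}$ and $P'$ agree over $\bar P\cap\bar P'$. The \emph{Fourier element}
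\begin{equation}\label{eq_fourier}
F=F_d(P',P)\coloneqq\nu^{1/2}\,p'\mu\,p=\nu^{-1/2}\sum_{s\in P/(P\cap\mu^{-1}P'\mu)}p'\mu s
\end{equation}
satisfies $F^*F=p$ and $FF^*=p'$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_key} some monomial $\mu$ of degree $d$ has $p'\mu p\neq0$. The trace of $(p'\mu p)^*(p'\mu p)$ is $\tr(p'\mu p\mu^{-1})$. By orthogonality of characters, this equals $|\bar P\cap\bar P'|/(|P||P'|)$ if the two lifts agree, and zero otherwise. So they agree. Since $|P|=|P'|$, we get $\tr(F^*F)=\tr(p)=\tr(p')$. Now use that $p$ and $p'$ are minimal.
\end{proof}

Finding $\mu$ amounts to solving linear congruences. We fix one solution in each case, with $\mu=1$ if $P=P'$ and $d=0$.

\subsection{Braided \texorpdfstring{$G$}{G}-Crossed Tensor Category}\label{sec_data}

We now list the structure on $\cC=\bigoplus_{g\in G}\cC_g$. The assertions made along the way are verified in Section~\ref{sec_proof}.

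\subsubsection*{Tensor Product}
For each pair $(g,h)$ choose a polarisation $P_{g,h}$ of $A_{g,h}^{(0)}$ and an element $\delta(g,h)\in\Lambda$ with $\chi_{p_{g,h}}=\delta(g,h)\cdot\chi_{gh}$. If $g=1$ or $h=1$, then $p_{g,h}=1$, and we take $\delta(g,h)=0$. For $X\in\cC_g$ and $Y\in\cC_h$ set
\begin{equation}\label{eq_tensor}
X\odot Y\coloneqq\Sigma_{\delta(g,h)}\otimes p_{g,h}(X\otimes Y)\in\cC_{gh}.
\end{equation}
The fusion rules are
\begin{equation}\label{eq_fusion}
\X_g^a\odot\X_h^b\cong\frac{(|I_g||I_h||I_{gh}|)^{1/2}}{|I_g+I_h|}\bigoplus_{c}\X_{gh}^c,
\end{equation}
where $\bar c$ runs through $(\bar a+\bar b+\overline{\delta(g,h)}+I_g+I_h)/I_{gh}$.

\subsubsection*{Associator}
With $\delta=\delta(g,h)$, define
\[
\Delta\colon A_{gh}\to p_{g,h}A_{g,h}p_{g,h},\qquad ru_x\mapsto B(ghx,\delta)^{-1}\,r\,(u_{hx}\otimes u_x)\,p_{g,h}.
\]
On a tensor product whose $i$-th factor is $A_{gh}$, put
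\begin{equation}\label{eq_Delta}
\Delta_i(a_1\otimes\dots\otimes a_n)=\sigma\Bigl(\delta,\sum_{j<i}|a_j|-\sum_{j\geq i}|a_j|\Bigr)\,a_1\otimes\dots\otimes\Delta(a_i)\otimes\dots\otimes a_n.
\end{equation}
For a polarisation $P$, the projection $\Delta_i(p)$ is the average of a polarisation $\Delta_iP$. Given $g,h,k$, set
\begin{align*}
P&=\Delta_1P_{gh,k},&d&=\delta(gh,k)+\delta(g,h),\\
P'&=\Delta_2P_{g,hk},&d'&=\delta(g,hk)+\delta(h,k).
\end{align*}
Then \eqref{eq_move} identifies $(X\odot Y)\odot Z$ with $\Sigma_d\otimes p(X\otimes Y\otimes Z)$ and $X\odot(Y\odot Z)$ with $\Sigma_{d'}\otimes p'(X\otimes Y\otimes Z)$. For a normalised $3$-cochain $\lambda$ on $G$, the associator is
\begin{equation}\label{eq_assoc}
\alpha_{X,Y,Z}(t^d\otimes\xi)=\lambda(g,h,k)\;t^{d'}\otimes\Phi_{g,h,k}\,\xi,\qquad\Phi_{g,h,k}\coloneqq F_{d-d'}(P',P).
\end{equation}
For simple objects, the multiplicity spaces are graded components of $pA_{g,h,k}$ and $p'A_{g,h,k}$. They have bases $pm$ and $p'm'$ with monomials $m,m'$. By \eqref{eq_fourier}, each matrix entry of $\Phi$ in these bases is either zero or $\nu^{-1/2}$ times a single phase.

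\subsubsection*{Obstruction}
In $A_{g,h,k,l}$ consider
\[
\Pi_3=(1\otimes\Phi_{h,k,l})\,\Delta_2(\Phi_{g,hk,l})\,(\Phi_{g,h,k}\otimes1),\qquad\Pi_2=\Delta_3(\Phi_{g,h,kl})\,\Delta_1(\Phi_{gh,k,l}),
\]
and define
\begin{equation}\label{eq_pi}
\pi(g,h,k,l)\coloneqq\sigma\bigl(\delta(g,h),\delta(k,l)\bigr)\,\frac{\tr(\Pi_2^*\Pi_3)}{|\tr(\Pi_2^*\Pi_3)|}.
\end{equation}
This is a normalised Gauss sum. Indeed, the five bracketings give polarisations $P_1,\dots,P_5$, and the five Fourier elements give monomials $\mu_1,\dots,\mu_5$. Up to a positive factor, the trace is the sum of the products $s_1\mu_1\cdots s_5\mu_5$ over those $s_i\in P_i$ for which the product is a scalar. These tuples form a coset in $\prod_iP_i$, on which the product is a quadratic function.

\subsubsection*{$G$-Action and $G$-Braiding}
Let $k=ghg^{-1}$. Choose $\eta=\eta(g,h)\in\Lambda$ such that the character ${}^gz\mapsto\chi_h(z)$ of $U_k^{(0)}$ equals $\eta\cdot\chi_k$. We take $\eta=0$ if $g=1$, $h=1$ or $g=h$; the last choice is allowed by Lemma~\ref{lem_U}. For $Y\in\cC_h$ put
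\[
g_*Y\coloneqq\Sigma_\eta\otimes{}^gY\in\cC_k.
\]
There is an isomorphism
\begin{equation}\label{eq_psi}
\psi\colon A_{g,h}^{(0)}\to A_{k,g}^{(0)},\qquad a\otimes u_y\mapsto B(\eta,ghy)\,Q(y-hy)^{-1}\,u_{gy}\otimes u_{y-hy}a.
\end{equation}
With $\rho_{g,h}\coloneqq F_{\delta(g,h)-\eta-\delta(k,g)}(P_{k,g},\psi P_{g,h})$, the $G$-braiding is
\begin{equation}\label{eq_braiding}
c_{X,Y}(t^{\delta(g,h)}\otimes\xi)=t^{\delta(k,g)}\otimes\rho_{g,h}\bigl(t^\eta\otimes\gamma_{X,Y}(\xi)\bigr).
\end{equation}
The isomorphisms $\tau$ and $T_2$ are the composites of \eqref{eq_assoc} and \eqref{eq_braiding} prescribed by \eqref{eq_hex}.

\subsubsection*{Twist}
For $X=\X_g^0$ let $\vartheta\colon X\to{}^gX$ be the isomorphism with $v_0\mapsto{}^gv_0$. For an endomorphism $f$ of $M\in\cB$ let $\Tr f$ be the sum of its traces on the spaces $M^{(d)}$, where $d$ runs through representatives of $\Lambda/L$. The twist on $\X_g^a$ is
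\begin{equation}\label{eq_twist}
\theta(v_a)=\beta_g\,\sigma(a,ga)\,u_a\,{}^gv_a,\qquad\beta_g\coloneqq\frac{\Tr\bigl((\vartheta^{-1}\odot\id)\,c_{X,X}\bigr)}{(|I_g||I_{g^2}|)^{1/2}}.
\end{equation}

\begin{thm}\label{thm_main}
Let $(\Gamma,Q)$ be a discriminant form, and let a finite group $G$ act on $\Vect_\Gamma^Q$ by braided autoequivalences.
\begin{enumerate}
\item The function $\pi$ is a normalised $4$-cocycle, and its class is $\OO_4$.
\item If $\mathrm{d}\lambda=\pi^{-1}$, the above data define a $G$-crossed ribbon fusion category $\Vect_\Gamma^Q[G,\lambda]$ that extends $\Vect_\Gamma^Q$ with the given action. Its simple objects of degree $g$ are indexed by $\Gamma/(1-g)\Gamma$ and have quantum dimension $|I_g|^{1/2}$.
\item Every braided $G$-crossed extension of $\Vect_\Gamma^Q$ with this action is equivalent to some $\Vect_\Gamma^Q[G,\lambda]$.
\end{enumerate}
\end{thm}

\begin{rem}
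The only equation left to solve is $\mathrm{d}\lambda=\pi^{-1}$, which is a finite linear system over $\R/\Z$. It is always solvable for cyclic $G$, since then $H^4(G,\C^\times)=0$. Unlike for $G=\Z_2$, fusion multiplicities occur in general. For example, a fixed-point-free isometry of order three gives $\X_g^0\odot\X_g^0\cong|\Gamma|^{1/2}\,\X_{g^2}^0$.
\end{rem}

\subsection{Involutions and Odd Groups}

Let $G=\{1,g\}$ act in any way, and write $I=I_g$ and $\chi=\chi_g$. By Lemma~\ref{lem_U}, the map $x\mapsto u_{gx}\otimes u_x\in A_{g,g}^{(0)}$ is a homomorphism on $\Gamma$. On $\Gamma^g$ it takes the scalar values $u_{gx}u_x$. Choose $\delta\in\Lambda$ with
\begin{equation}\label{eq_delta}
B(x,\delta)=u_{gx}u_x\in A_g^{(0)}=\C\qquad\text{for all }\bar x\in\Gamma^g,
\end{equation}
and put
\begin{align*}
m_x&=B(x,\delta)^{-1}u_{gx}\otimes u_x,&p&=|I|^{-1}\sum_{x\in\Gamma/\Gamma^g}m_x,\\
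q(x)&=\sigma(x,x-gx)\,B(x,\delta)\,\chi(u_{x+gx})^{-1},&\beta&=|I|^{-1/2}\sum_{x\in\Gamma/\Gamma^g}q(x).
\end{align*}
The proof below shows that $q$ is a function on $\Gamma/\Gamma^g$.

\begin{cor}\label{cor_Z2}
The braided $\Z_2$-crossed extensions are given by the two solutions of $\lambda^2=Q(\delta)^{-1}$. For $X,Y,Z\in\cC_g$ they have
\begin{gather*}
X\odot Y=\Sigma_\delta\otimes p(X\otimes Y),\qquad\X_g^a\odot\X_g^b\cong\bigoplus_{\bar c\in\bar a+\bar b+\bar\delta+I}\C_c,\\
\alpha_{X,Y,Z}=\lambda|I|^{1/2}\,\id_{\Sigma_\delta}\otimes(1\otimes p)(p\otimes1),\qquad c_{X,Y}=\id_{\Sigma_\delta}\otimes\gamma_{X,Y},\\
g_*X={}^gX,\qquad T_2^{g,g}(X)=\lambda\beta\,\id_X,\qquad\beta_g=\beta.
\end{gather*}
For $X=Y=Z=\X_g^0$ the associator has the matrix $\lambda|I|^{-1/2}B(y,x-gx)$, indexed by $x,y\in\Gamma/\Gamma^g$.
\end{cor}

\begin{proof}
The $m_x$ form a polarisation lying over all of $K_{g,g}\cong I$, and we may take $\delta(g,g)=\delta$. Let $p_i$ be $p$ placed in positions $i,i+1$. The subgroups of $K_{g,g,g}$ belonging to $p_1$ and $p_2$ intersect trivially. So $\Phi\coloneqq\Phi_{g,g,g}=|I|^{1/2}p_2p_1$, and Lemma~\ref{lem_fourier} gives $p_ip_{i\pm1}p_i=|I|^{-1}p_i$.

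For $(g,g,g,g)$ we have $\Pi_2=p_1p_3$. The middle factor of $\Pi_3$ is the identity on the image of $(\Phi\otimes1)p_1p_3$. Hence $\Pi_3=|I|\,p_3p_2p_1p_3=p_1p_3$, and $\pi(g,g,g,g)=Q(\delta)$. With $\lambda=\lambda(g,g,g)$, the condition $\mathrm{d}\lambda=\pi^{-1}$ becomes $\lambda^2=Q(\delta)^{-1}$. As $\gamma$ is $U_1$-linear, it commutes with $p$, so $\rho_{g,g}=p$.

Now let $X=\X_g^0$ and $b=(\vartheta^{-1}\otimes\id)\gamma_{X,X}$. Then $b(u_xv_0\otimes v_0)=v_0\otimes u_xv_0$. By \eqref{eq_U} and \eqref{eq_sign},
\[
m_x(u_x\otimes1)=B(x,\delta)^{-1}Q(x-gx)^{-1}\,u_{gx}u_x\otimes u_x=q(x)^{-1}(1\otimes u_x).
\]
So $b$ acts on the line $p(X\otimes X)^{(x-gx)}$ by $q(x)$. Thus $q$ descends to $\Gamma/\Gamma^g$, and $\beta_g=\beta$.

Let $\xi=v_0\otimes v_0\otimes v_0$. The parts of degree zero of $p_1X^{\otimes3}$ and $p_2X^{\otimes3}$ have bases $\xi'_y=p_1(1\otimes m_y)\xi$ and $\xi''_x=p_2(m_x\otimes1)\xi$. By \eqref{eq_M}, $(m_x\otimes1)(1\otimes m_y)=B(y,x-gx)(1\otimes m_y)(m_x\otimes1)$. Writing $b_1=b\otimes\id$ and $b_2=\id\otimes b$, we get
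\[
\Phi\xi'_y=|I|^{-1/2}\sum_xB(y,x-gx)\xi''_x,\qquad b_1\xi'_y=q(-y)\xi'_y,\qquad b_2\xi''_x=q(x)\xi''_x.
\]
On $p_1X^{\otimes3}$ the second hexagon reads $T_2^{g,g}(X)\,b_1b_2=\lambda\,\Phi b_1\Phi^*b_2\Phi$. By naturality $b_1b_2p_1=p_2b_1b_2$, so $b_1b_2\xi'_0=\xi''_0$. Since $q(x+y)=q(x)q(y)B(y,x-gx)$,
\[
b_1\Phi^*b_2\Phi\,\xi'_0=|I|^{-1}\sum_{x,y}q(x-y)\,\xi'_y=\beta\,\Phi^*\xi''_0.
\]
Hence $T_2^{g,g}(X)=\lambda\beta$. The same holds for $\X_g^a=X\otimes\C_a$, because $T_2$ is monoidal and $\tau^g_{X,\C_a}$ and $T_2^{g,g}(\C_a)$ are identities (Section~\ref{sec_proof}).
\end{proof}

Now let $G$ be arbitrary and $|\Gamma|$ odd. Every homomorphism $G\to\OO(\Gamma,Q)$ has the presentation $\Lambda=\Gamma$, $\sigma=B^{1/2}$, $R=\C$, which gives the \emph{strict} action. For elementary abelian $\Gamma$, the vanishing of $\OO_4$ below is due to \cite{EG18}.

\begin{cor}\label{cor_odd}
If $|\Gamma|$ is odd and the action is strict, then the choices can be made so that $\delta=0$ and $\pi^4=1$, and $\OO_4$ is trivial. In particular, $\Vect_\Gamma^Q$ has a braided $\OO(\Gamma,Q)$-crossed extension.
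\end{cor}

\begin{proof}
Take $\chi_g(u_x)=1$ for $x\in\Gamma^g$. Then $u_x\mapsto u_{-x}$ induces an automorphism $j$ of every $A_\bg$. Each line of monomials contains exactly one $m$ of odd order with $j(m)=m^{-1}$, which we call symmetric. Symmetric monomials multiply with the square root of the commutator bicharacter. A polarisation is $j$-stable if and only if it consists of symmetric monomials.

Choose all $P_{g,h}$ to be $j$-stable. Then $\chi_{p_{g,h}}(u_x)=\chi_{p_{g,h}}(u_{-x})$, so these values are $1$ and we may take $\delta=0$. The maps $\Delta_i$ now commute with $j$. So all polarisations in \eqref{eq_assoc} and \eqref{eq_pi} are $j$-stable, and we may take $\mu=1$ there. Then $\pi$ is the phase of the Gauss sum of a quadratic form on a group of odd order, hence a fourth root of unity. On the other hand, the order of $\OO_4$ divides the fourth power of the Frobenius-Perron dimension $|\Gamma|$ of $\cB$ \cite[Theorem~8.16]{ENO10}, which is odd.
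\end{proof}

\subsection{Equivariantisation}

For every $G$, the category $\Vect_\Gamma^Q[G,\lambda]\sslash G$ is nondegenerate \cite[Proposition~4.56]{DGNO10}, and hence modular. We compute its modular data for $G=\{1,g\}$. By \cite[Section~3.1]{GLM24b}, the simple objects are the following:
\begin{enumerate}
\item For each $\bar c\in\Gamma^g$, two invertible objects $X_{c,r}=(\C_c,\varphi)$. Here $\varphi({}^gv_c)=v_cr$, where $r\in R^{(gc-c)}$ and $r\,{}^gr=1$.
\item For each orbit $\{\bar c,g\bar c\}$ of length two, an object $Y_c=\C_c\oplus\C_{gc}$.
\item For each class of $a$ in $\Gamma/I$, two objects $Z_{a,\pm}=(\X_g^a,\pm\varphi)$ of dimension $|I|^{1/2}$.
\end{enumerate}
We write $\cS$ for the trace of the double braiding.

\begin{prop}\label{prop_modular}
The objects $X_{c,r}$ and $Y_c$ have twist $Q(c)$. The twists $\theta_{a,\pm}$ of $Z_{a,\pm}$ are the two square roots of
\[
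\lambda^{-1}\beta\,\sigma(a,a+ga)\,\chi(u_{a+ga}).
\]
For two objects of types (1) or (2), $\cS$ is the sum of $B(c,c')$ over their summands $\C_c$ and $\C_{c'}$. Moreover $\cS(Y_c,Z_{a,\pm})=0$, and
\begin{align*}
\cS(X_{c,r},Z_{a,\pm})&=|I|^{1/2}B(a,c)\,\chi(ru_c),\\
\cS(Z_{a,s},Z_{b,s'})&=\theta_{a,s}^{-1}\theta_{b,s'}^{-1}\sum_{c\in\bar a+\bar b+\bar\delta+I}Q(c).
\end{align*}
\end{prop}

\begin{proof}
On objects lying in $\cB$, the braiding and twist are those of $\cB$. For $X\in\cC_g$ the twist of $(X,\varphi)$ is $\varphi\theta_X$, where $\varphi\circ g_*\varphi\circ T_2^{g,g}=\id$. So its square is $(T_2^{g,g})^{-1}g_*(\theta_X)\theta_X$. By \eqref{eq_twist}, this acts on $v_a$ as $(\lambda\beta)^{-1}\beta^2\sigma(a,ga)^2u_au_{ga}$, and $u_au_{ga}=\sigma(a,a-ga)\chi(u_{a+ga})$.

By \eqref{eq_gamma}, the double braiding of $Z_{a,\pm}$ with $X_{c,r}$ multiplies $v_a\otimes v_c$ by $\sigma(a,c)^2\chi(ru_c)$. The double braiding with $Y_c$ exchanges the two summands, so it has trace zero. The last formula is the trace of the balancing identity, evaluated with Corollary~\ref{cor_Z2}.
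\end{proof}

\subsection{Data for Lattices}

Any even lattice $L$ gives a presentation of $\Gamma=L^*/L$, with $\Lambda=L^*$, $\sigma(x,y)=\e(\langle x,y\rangle/2)$ and $R$ the usual twisted group algebra of $L$. Here $G$ can be any finite group of $*$-automorphisms of $R$ that lift isometries.

To compare with \cite[Section~5.4]{GLM24b}, assume as there that $\langle L,L\rangle\subset2\Z$. Then $R=\C[L]$ has a basis $e^y$, and we let ${}^ge^y=e^{-y}$. We can choose $\chi$ so that $u_x=Q(x)e^{2x}$ in $A_g$ whenever $2x\in L$. Condition \eqref{eq_delta} becomes $\e(\langle y,\delta\rangle/2)=\e(\langle y,y\rangle/4)$ for $y\in L$, which defines their class in $\Gamma/2\Gamma$. Writing $\lambda=\varepsilon\e(-\langle\delta,\delta\rangle/4)$ with $\varepsilon=\pm1$, we obtain
\[
\theta_{a,\pm}^2=\varepsilon\,|2\Gamma|^{-1/2}\sum_{\bar c\in\bar\delta+2\Gamma}\e(\langle c,c\rangle/4)
\]
for all $a$. So we recover the fusion rules and twists of their category $\Vect_\Gamma^Q[\Z_2,\varepsilon]$.

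\section{Isometries without a Categorical Action}\label{sec_O3}

For groups of even order, the last assertion of Corollary~\ref{cor_odd} can fail before $\OO_4$ is even defined.

\begin{thm}\label{thm_O3}
Let $n$ be sufficiently large, $\Gamma=\Z_2^{2n}$, and $Q\colon\Gamma\to\{\pm1\}$ a nondegenerate quadratic form. There is an abelian $2$-subgroup $G\subset\OO(\Gamma,Q)$ whose action on $\Gamma$ is not induced by any action on $\Vect_\Gamma^Q$ by braided autoequivalences.
\end{thm}

This is an analogue in degree three of the nonsplitting theorem of Griess \cite{Gri73}. The exact sequences of forms used below are standard in functor cohomology; cf.\ \cite{FLS94}.

\begin{proof}
\emph{The class.} Let $M$ be a finite-dimensional $\F_2$-vector space and $V=M^*$. Write $\Bil$, $\Sym$, $\Alt$ and $\Quad$ for the spaces of bilinear, symmetric, alternating and quadratic $\F_2$-valued forms on $V$. Let $\Ph$ be the group of functions $V\to\C^\times$ whose coboundary is $(-1)^s$ for some $s\in\Sym$. All five are covariant functors of $M$, and $\Bil=M\otimes M$. There are natural exact sequences
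\begin{align}
&0\to\Alt\to\Bil\to\Quad\to0,&&b\mapsto b(x,x),\label{seq1}\\
&0\to\Sym\to\Bil\to\Alt\to0,&&b\mapsto b+b^{\mathsf T},\label{seq2}\\
&0\to M\to\Ph\to\Sym\to0,\label{seq3}\\
&0\to\Alt\to\Sym\to M\to0,&&s\mapsto s(x,x).\label{seq4}
\end{align}
Suppose that a group $G$ acts on $M$ and fixes $q\in\Quad$. Let $o(q)\in H^3(G,M)$ be the image of $q$ under the connecting maps of \eqref{seq1}, \eqref{seq2} and \eqref{seq3}.

\smallskip
\emph{A categorical action forces $o(q)=0$.} Realise the pointed braided category of $(V,(-1)^q)$ with trivial associator and braiding $(-1)^b$, where $b(x,x)=q(x)$. Suppose that the action of $G$ lifts to it. We index $\tau$ and $T_2$ by the degrees of their targets. Then $\tau^g$ is a $2$-cocycle on $V$ with skew form $(-1)^{b+gb}$. Choose $\kappa_g\in\Bil$ with $\kappa_g+\kappa_g^{\mathsf T}=b+gb$. Since symmetric cocycles are coboundaries, we may assume that $\tau^g=(-1)^{\kappa_g}$. Monoidality of $T_2^{g,h}$ says that it is an element of $\Ph$ lifting $\kappa_g+g\kappa_h+\kappa_{gh}\in\Sym$. Associativity says that these lifts form a $2$-cocycle on $G$. Hence $o(q)=0$.

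\smallskip
\emph{An infinite example.} Extend the five functors to all vector spaces by direct limits, which preserves exactness. Let $H=\varprojlim_k(\Z/2^k\Z)^6$, and write $H^i(N)$ for the continuous cohomology of a discrete $H$-module $N$. The group $H$ has cohomological dimension $6$, and $H^6(\F_2)=\F_2$ \cite[Chapter~I]{Ser97}.

Let $J=C(H,\F_2)/\F_2$ be the continuous functions modulo constants. For every discrete $\F_2[H]$-module $N$, the module $C(H,\F_2)\otimes N$ is coinduced. So $H^i(J\otimes N)\cong H^{i+1}(N)$ for $i\geq1$. For $M=J^{\otimes3}$ this gives
\[
H^3(M)=\F_2,\qquad H^i(M)=0\ \text{ for }i\geq4,\qquad H^i(\Bil)=0\ \text{ for }i\geq1.
\]
By \eqref{seq1}, the map $H^0(\Quad)\to H^1(\Alt)$ is onto. By \eqref{seq2}, the maps $H^i(\Alt)\to H^{i+1}(\Sym)$ are bijective for $i\geq1$. By \eqref{seq4}, $H^{i+1}(\Sym)$ is a quotient of $H^{i+1}(\Alt)$ for $i\geq3$. Descending from $H^7(\Alt)=0$, we find $H^4(\Alt)=0$. So $H^3(\Sym)\to H^3(M)$ is onto.

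The composite $\Sym\to M\to\Ph$ sends $s$ to $(-1)^{s(x,x)}$. It factors through $\Bil$ and therefore vanishes on $H^3$. Hence $H^3(M)\to H^3(\Ph)$ is zero, and the connecting map $H^2(\Sym)\to H^3(M)$ is onto. All three connecting maps are thus surjective, and some $H$-invariant $q\in\Quad$ has $o(q)\neq0$.

\smallskip
\emph{Reduction to a discriminant form.} The element $q$ comes from a finite submodule $M_0\subset M$. Let $G$ be the image of $H$ in $\mathrm{GL}(M_0)$, a finite abelian $2$-group. Then $q$ is a $G$-invariant form on $V=M_0^*$, and $o(q)\in H^3(G,M_0)$ is nonzero by naturality. The form $q(v)+f(v)$ on $V\oplus V^*$ is nondegenerate and $G$-invariant. Adding orthogonal summands with trivial action yields both isometry types of $(\Gamma,Q)$ for every $n>\dim V$. An action of $G$ on $\Vect_\Gamma^Q$ would restrict to the subcategory supported on $V$, contradicting $o(q)\neq0$.
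\end{proof}

The proof does not determine the smallest such $n$.

\section{Proof of Main Theorem}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Proposition~\ref{prop_pres} we may work in $\cB$.

\smallskip\noindent
\emph{Tensor Products:} Write $p=p_{g,h}$ and $\delta=\delta(g,h)$. By \eqref{eq_M}, $p(X\otimes Y)$ is a $U_{gh}$-submodule. The algebra $U_{gh}^{(0)}$ acts on it through $\delta\cdot\chi_{gh}$, so $X\odot Y\in\cC_{gh}$. For the same reason, $\Delta$ is a well-defined $*$-homomorphism on $A_{gh}$. It is injective because nonzero homogeneous elements of $A_{gh}$ are invertible. It is onto $pA_{g,h}p$ by Lemma~\ref{lem_key}(3). By \eqref{eq_shift}, an element $a\in A_{gh}$ acts on $X\odot Y$ by
\begin{equation}\label{eq_act}
a(t^\delta\otimes\xi)=\sigma(|a|,\delta)^{-1}\,t^\delta\otimes\Delta(a)\xi.
\end{equation}

It follows that $\Delta_i$ is a graded $*$-isomorphism onto the corner defined by $p$ in positions $i,i+1$. Let $a_1\otimes\dots\otimes a_n$ act on a tensor product whose $i$-th factor is $X\odot Y$, and move $t^\delta$ to the far left. By \eqref{eq_sign} and \eqref{eq_act}, each $a_j$ with $j\geq i$ contributes $\sigma(\delta,|a_j|)^{-1}$. By \eqref{eq_move}, each $a_j$ with $j<i$ contributes $\sigma(\delta,|a_j|)$. So the element acts through its image under $\Delta_i$.

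For a monomial $m$ we have $\Delta_i(m)=\tilde mp$. Here $\tilde m$ is a monomial that commutes with $P_{g,h}$ and is unique up to $P_{g,h}$. As $m$ runs through a polarisation $P$, all these $\tilde m$ form a finite group. Its average is the image of the average of $P$, so it is a minimal projection. This group is $\Delta_iP$.

Now consider any bracketed product of objects $X_i\in\cC_{g_i}$. Move all symbols $t$ to the left without changing their order. By induction, the product becomes $\Sigma_d\otimes p(X_1\otimes\dots\otimes X_n)$, where $p$ now denotes the average of a polarisation of $A_\bg^{(0)}$. Since the product lies in $\cC_g$ for $g=g_1\cdots g_n$, we have $\chi_p=d\cdot\chi_g$. For two bracketings with data $(d,p)$ and $(d',p')$, Lemma~\ref{lem_key} gives
\begin{equation}\label{eq_onedim}
\dim p'A_\bg^{(d-d')}p=1.
\end{equation}
For $a$ in this space, let $[a]$ be the map $t^d\otimes\xi\mapsto t^{d'}\otimes a\xi$. It preserves degrees, is $R$-linear, and commutes with the $u_x$ by \eqref{eq_M} and \eqref{eq_shift}. It is natural in the $X_i$. In particular $\Phi_{g,h,k}$ is defined, and $\alpha=\lambda[\Phi]$ is a natural isomorphism. If one of $g,h,k$ is $1$, then $\Phi=p=p'$, and $\alpha$ is just the identification \eqref{eq_move}.

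\smallskip\noindent
\emph{Fusion Rules:} The module $\X_g^a\otimes\X_h^b$ is free over $A_{g,h}$ on $v_a\otimes v_b$. So the multiplicity of $\X_{gh}^c$ in $\X_g^a\odot\X_h^b$ is $\dim p_{g,h}A_{g,h}^{(d)}$ with $d=c-a-b-\delta(g,h)$. This equals $[K_{g,h}:\bar P_{g,h}]$ if $\bar d\in I_g+I_h$, and zero otherwise.

Identify $K_{g,h}$ with $I_g\cap I_h$ by the first coordinate. Write an element as $s=x-gx=hy-y$ with $x,y\in\Gamma$. By \eqref{eq_comm}, and because $u_{hy}\otimes u_y$ centralises $A_{g,h}^{(0)}$, the commutator of $s$ with $s'$ is $B(hy-x,s')$. So $s$ lies in the radical precisely if $hy-x\in\Gamma^g+\Gamma^h$. In that case we can arrange $x=hy$, which means $y\in\Gamma^{gh}$. Hence the radical is $(h-1)\Gamma^{gh}$, of order
\[
|\Gamma^{gh}|/|\Gamma^g\cap\Gamma^h|=|I_g+I_h|/|I_{gh}|.
\]
The index formula of Section~\ref{sec_prel} now gives \eqref{eq_fusion}.

\smallskip\noindent
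\emph{Pentagon Identity:} Let $X,Y,Z,V$ have degrees $g,h,k,l$, and first take $\lambda=1$. Under the above identifications, the five arrows are
\begin{gather*}
\alpha_{X,Y,Z}\odot\id=[\Phi_{g,h,k}\otimes1],\qquad\id\odot\,\alpha_{Y,Z,V}=[1\otimes\Phi_{h,k,l}],\\
\alpha_{X,Y\odot Z,V}=[\Delta_2\Phi_{g,hk,l}],\qquad\alpha_{X,Y,Z\odot V}=[\Delta_3\Phi_{g,h,kl}],\\
\alpha_{X\odot Y,Z,V}=\sigma\bigl(\delta(g,h),\delta(k,l)\bigr)^{-1}[\Delta_1\Phi_{gh,k,l}],
\end{gather*}
where the first two are restricted to the relevant summands. In the second arrow, moving $t^d$ across $v\in X$ and $t^{d'}$ back produces $\sigma(d-d',|v|)^{-1}$, which is the factor in \eqref{eq_sign}. The scalar in the last arrow arises because that associator moves $t^{\delta(k,l)}$ across all of $X\odot Y$, including $t^{\delta(g,h)}$. No other arrow moves one symbol $t$ across another.

So the two sides of the pentagon are $[\Pi_3]$ and $\sigma(\delta(g,h),\delta(k,l))^{-1}[\Pi_2]$. Both $\Pi_3$ and $\Pi_2$ are nonzero partial isometries in the same space \eqref{eq_onedim}. Hence they differ by a phase, namely that of $\tr(\Pi_2^*\Pi_3)$. The side with three arrows is therefore $\pi(g,h,k,l)$ times the side with two. If one of $g,h,k,l$ is $1$, both sides reduce to the same $\Phi$, so $\pi$ is normalised. For general $\lambda$ the ratio is $\pi\cdot\mathrm{d}\lambda$. Thus $\cC$ is monoidal, with unit $R$, exactly when $\mathrm{d}\lambda=\pi^{-1}$.

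\smallskip\noindent
\emph{The Obstruction:} Each $\cC_g$ is a $\cB$-bimodule category, and $\gamma_{W,X}$ identifies its two module structures. The product $\cC_g\boxtimes_\cB\cC_h$ is the category of $A_g$-modules in $\cC_h$, that is, of graded $A_{g,h}$-modules. By Lemma~\ref{lem_key}(1), $p_{g,h}$ generates $A_{g,h}$ as an ideal, so $M\mapsto p_{g,h}M$ is a graded Morita equivalence. Thus $\odot$ induces an equivalence $\cC_g\boxtimes_\cB\cC_h\simeq\cC_{gh}$. Taking $h=g^{-1}$ shows that $\cC_g$ is invertible.

Let $W\in\cB$. Both $\gamma_{\Sigma_d,W}$ and $\gamma_{W,\Sigma_d}$ agree with the identification \eqref{eq_move}. So Lemma~\ref{lem_gamma} gives, with associators suppressed,
\begin{equation}\label{eq_withW}
\begin{aligned}
\gamma_{W,X\odot Y}&=(\id\odot\,\gamma_{W,Y})(\gamma_{W,X}\odot\id),\\
\gamma_{X\odot Y,W}&=(\gamma_{X,{}^hW}\odot\id)(\id\odot\,\gamma_{Y,W}).
\end{aligned}
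\end{equation}
The first identity says that $\odot$ respects the identification of the left and right module structures. The maps $\alpha$ are bimodule transformations because $\pi$ is normalised. So $(\cC_g,\odot)$ is a system in the sense of Section~\ref{sec_ENO}. By the second identity and Lemma~\ref{lem_gamma}, the isomorphisms $\gamma_{X,W}$ show that it corresponds to the given action $W\mapsto{}^gW$. Theorem~\ref{thm_ENO} now proves (1).

\smallskip\noindent
\emph{Rigidity:} From now on assume $\mathrm{d}\lambda=\pi^{-1}$. For $X\in\cC_g$, the functor $X\odot-\colon\cB\to\cC_g$ has a left and a right adjoint, and both are $\cB$-module functors. By \eqref{eq_fun}, each has the form $X'\odot-$ with $X'\in\cC_{g^{-1}}$. Since \eqref{eq_fun} is full, the units and counits come from coevaluation and evaluation morphisms in $\cC$. Since it is faithful, these satisfy the zigzag identities. So $\cC$ is a fusion category.

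\smallskip\noindent
\emph{$G$-Action and $G$-Braiding:} Let $k=ghg^{-1}$. The choice of $\eta$ ensures that $g_*Y\in\cC_k$. Consider the bijection
\[
\tilde\gamma\colon X\otimes Y\to g_*Y\otimes X,\qquad\xi\mapsto t^\eta\otimes\gamma(\xi).
\]
Let $m=a\otimes u_y$ have degree zero, so that $|a|=hy-y$. By \eqref{eq_conj} we have $\gamma m=Q(y-hy)^{-1}m'\gamma$ with $m'=u_{gy}\otimes u_{y-hy}a$. By \eqref{eq_sign} and \eqref{eq_shift}, $m'(t^\eta\otimes\xi)=B(\eta,ghy)^{-1}t^\eta\otimes m'\xi$. Hence $\tilde\gamma m=\psi(m)\tilde\gamma$.

Applied to free modules, this shows that $\psi$ is a well-defined injective algebra homomorphism. It is bijective because $I_k\cap I_g=g(I_h\cap I_g)$, and it preserves monomials. So $\psi P_{g,h}$ is a polarisation, and $\id\otimes\gamma$ is an isomorphism
\[
X\odot Y\to\Sigma_{\delta(g,h)-\eta}\otimes\psi(p_{g,h})(g_*Y\otimes X)
\]
in $\cC_{gh}$. In particular $\chi_{\psi(p_{g,h})}=(\delta(g,h)-\eta)\cdot\chi_{gh}$. Thus $\rho_{g,h}$ is defined, and $c_{X,Y}=[\rho_{g,h}](\id\otimes\gamma)$ is a natural isomorphism.

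If $X$ or $Y$ lies in $\cB$, then $c_{X,Y}=\gamma_{X,Y}$. So the second condition in \eqref{eq_recog} is the first identity in \eqref{eq_withW}. The first condition holds for $\gamma$ by Lemma~\ref{lem_gamma}. It then holds for $c$, because $\rho_{g,h}$ acts on $g_*Y\otimes(X\otimes W)$ as $\rho_{g,h}\otimes\id_W$. By Lemma~\ref{lem_recog}, $\cC$ is braided $G$-crossed.

The second identity in \eqref{eq_withW} gives $T_2^{g,h}(W)=\id$ for $W\in\cB$. The map $\gamma_{X,W}$ is $A_g$-linear, so $\id\otimes\gamma_{X,W}$ commutes with $\rho_{g,h}$. The first hexagon for $\gamma$ then gives $\tau^g_{Y,W}=\id$ for all $Y\in\cC$. In particular, the action restricts to the given one on $\cB$.

\smallskip\noindent
\emph{$G$-Ribbon Structure:} Every $\cC_g$ has Frobenius-Perron dimension $|\Gamma|$ \cite[Proposition~8.20]{ENO05}. Its $|\Gamma/I_g|$ simple objects form one orbit under the invertible objects of $\cB$, so each has dimension $|I_g|^{1/2}$. By Section~\ref{sec_ribbon}, there is a $G$-ribbon twist $\theta$ with these quantum dimensions.

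On endomorphisms of objects of $\cC_h$, the spherical trace equals $|I_h|^{-1/2}\Tr$, as one checks on simple objects. For $X=\X_g^0$, the twist is a multiple of $\vartheta$ and is the partial trace of $c_{X,X}$. Taking the remaining trace gives $\theta_X=\beta_g\vartheta$. For $W=\C_a$, the twist axiom reads $\theta_{X\otimes W}=(\theta_X\otimes{}^g\theta_W)\,c_{{}^gW,X}\,c_{X,W}$. This map sends $v_0\otimes v_a$ to
\[
\beta_g\,\sigma(a,a)\,\sigma(ga,a-ga)\,u_a\,{}^gv_0\otimes{}^gv_a=\beta_g\,\sigma(a,ga)\,u_a\,{}^g(v_0\otimes v_a),
\]
which is \eqref{eq_twist}. This proves (2).

\smallskip\noindent
\emph{Completeness:} If an extension exists, then $\OO_4$ is trivial, so by (1) there is a normalised $\lambda$ with $\mathrm{d}\lambda=\pi^{-1}$. Multiplying the associator by a normalised $3$-cocycle $\omega$ replaces $\lambda$ by $\lambda\omega$. By Theorem~\ref{thm_ENO}, every extension is obtained in this way. This proves (3).
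\end{proof}

\end{document}
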